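\documentclass{llncs}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\At}{\mathit{At}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\lm}{\mathit{lm}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\lar}{\leftarrow}
\newcommand{\refine}{\mathit{refine}}

\title{Computing stable models: the worst-case cost of unfounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how much work answer set solvers must spend on unfounded sets
in the worst case. There is a constant $\gamma=1.7087\ldots$ such that
$3\gamma^n+1$ loop formulas suffice to capture the stable models of every
program with $n$ atoms, while some programs with at most $t$ literals per
rule need $(\gamma-O(\frac{\log t}{t}))^n$ of them. The lower bound applies to
\emph{assat}, \emph{cmodels} and \emph{clasp}, however good their SAT engines
are. For backtracking solvers such as \emph{smodels}, and for solvers that
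learn clauses over atoms, the base tends to $2$. Under every heuristic they
need $(2-O(\frac{\log t}{t}))^n$ steps just to decide whether a stable model
exists. This is tight up to the factor $\log t$. All bounds are unconditional.
\end{abstract}

\section{Introduction}

Under the stable-model semantics of Gelfond and Lifschitz \cite{gl88}, an atom
may be true only if it has a derivation that is not circular. Solvers for
propositional programs usually enforce this in two ways. They reason with the
completion of the program, and they reject \emph{unfounded sets}, whose atoms
support only each other. The second step amounts to using the \emph{loop
formulas} of Lin and Zhao \cite{lz04}. In this paper we ask how fast a solver
of this kind can be, as a function of the number $n$ of atoms.

Lonc and Truszczy\'nski \cite{lt02,lt06} began the worst-case study of stable
model computation. They gave algorithms that list all stable models of a
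\emph{$t$-program}, a program with at most $t$ literals per rule, in
$(2-\varepsilon_t)^n$ steps. Their lower bounds count the models to be printed,
and so say nothing about finding a single model. Their first paper ends with
two questions. Can search be pruned so that finding one stable model is easier
than listing all of them? And what is the worst-case performance of solvers
such as \emph{smodels} \cite{sns02}? They bounded the latter from above for
2-programs only.

Exponential lower bounds for these solvers are known. They come from the
correspondence with resolution \cite{gm05,jo08,gs13} and do not identify the
base of the exponent. For CNF formulas of large constant width, the base tends
to $2$ for tree-like resolution \cite{pi00} and for regular resolution
\cite{bi13}, and it is at least $3/2-\varepsilon$ for general resolution
\cite{bi13}. All these bounds exploit the weakness of the underlying
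propositional reasoning, so a better SAT engine may escape them. This now
matters, as subexponential algorithms for 3-SAT have been announced
\cite{oai26,ant26}.

Loop formulas themselves were studied by Lifschitz and Razborov \cite{lr06}.
They showed that, unless $\mathrm{P}\subseteq\mathrm{NC}^1/\mathrm{poly}$, no
formula of polynomial size over the original atoms defines the stable models in
general. Later work narrowed the class of loops that have to be considered
\cite{gll11}. To our knowledge, the number of loop formulas needed in the worst
case has not been determined.

Our main result determines this number up to a polynomial factor. Let $H$ be
the binary entropy function, let $\xi=0.7729\ldots$ be the root of $H(x)=x$ in
$(1/2,1)$, and put
\[
\gamma=2^{\xi}=1.7087\ldots
\]
We prove that every program, normal or disjunctive, is captured by at most
$3\gamma^n+1$ loop formulas. A one-line change to the procedure of Lin and Zhao
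attains this bound in expectation. Conversely, some programs need
$\Omega(\gamma^n/n^2)$ loop formulas, and some $t$-programs of linear size need
$(\gamma-O(\frac{\log t}{t}))^{n}$. These programs have no stable models. They
are hard for \emph{assat} \cite{lz04}, \emph{cmodels} \cite{glm06} and
\emph{clasp} \cite{gks12}, even if every satisfiability question is answered
free of charge.

For two narrower classes of solvers the base is larger. The first consists of
the solvers that backtrack, branching on atoms or on rule bodies. It includes
\emph{smodels} with any heuristic and any amount of lookahead. The second
consists of the solvers that learn clauses over atoms, with no restriction on
how the clauses are derived from each other. We show that both need
$(2-O(\frac{\log t}{t}))^{n}$ steps to discover that a $t$-program has no stable
model. On the other hand, $(2-\Omega(1/t))^n$ steps suffice to list all stable
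models. Thus, as $t$ grows, the worst-case base of \emph{smodels} tends to that
of exhaustive search, and asking for one model instead of all does not change
this.

\section{Preliminaries}

A \emph{rule} has the form $a\lar B$ or $\lar B$, where the \emph{head} $a$ is
an atom and the \emph{body} $B$ is a set of literals $x$ or $\n(x)$. Rules of
the second form are \emph{constraints}. The atoms that occur in $B$ without
negation form the \emph{positive body}. For a set $X$ of atoms we write $\n(X)$
for $\{\n(x):x\in X\}$. A \emph{program} $P$ is a finite set of rules, $\At(P)$
is the set of its atoms, and $n=|\At(P)|$. It is a \emph{$t$-program} if each
rule has at most $t$ literals, the head included.

A set $M\subseteq\At(P)$ is a \emph{model} of $P$ if it satisfies every rule,
read as an implication. A model is \emph{supported} if each of its atoms is the
head of a rule whose body is true in $M$. The supported models are the models of
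the \emph{completion} of $P$. The \emph{reduct} $P^M$ is obtained by deleting the
constraints and the rules with a negated atom in $M$, and then erasing the
remaining negative literals. A model $M$ is \emph{stable} if it equals the least
model $\lm(P^M)$ of the reduct. Stable models are supported. We call a supported
model that is not stable \emph{spurious}.

Let $U\subseteq\At(P)$. A rule is \emph{external} for $U$ if its head is in $U$
and its positive body is disjoint from $U$. The \emph{loop formula} $\LF(U)$
states that if some atom of $U$ is true, then the body of some rule external for
$U$ is true. The following result is standard \cite{lz04,lee05}.

\begin{proposition}\label{lz}
A model $M$ of $P$ is stable if and only if it satisfies $\LF(U)$ for every
$U\subseteq\At(P)$. If $M$ is not stable, it violates
$\LF(M\setminus\lm(P^M))$.
\end{proposition}

Our upper bound rests on the fact that false atoms may be added to an unfounded
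set at will.

\begin{proposition}\label{trace}
A model $M$ of $P$ violates $\LF(U)$ if and only if it violates $\LF(U\cap M)$.
\end{proposition}
Proof: The two formulas have the same antecedent in $M$. A rule whose body is
true in $M$ has its head and its positive body in $M$. Hence it is external for
$U$ exactly when it is external for $U\cap M$. \hfill$\Box$

\section{A high-level view of answer set solvers}
\label{view}

We attach three numbers to a program $P$. Each is a lower bound on the work of a
class of solvers.

The \emph{loop number} $\lambda(P)$ is the least size of a family $\mathcal U$ of
sets of atoms such that every spurious model violates $\LF(U)$ for some
$U\in\mathcal U$. In other words, it is the least number of loop formulas that,
together with the completion, define the stable models.

A \emph{condition} assigns truth values to some atoms and some rule bodies. It is
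\emph{closed} if there is a single set $U$ such that every supported model
satisfying the condition violates $\LF(U)$. In particular, a condition is closed
if no supported model satisfies it. So all consequences of the completion are
available at no cost.

The \emph{cover number} $\kappa(P)$ is the least number of closed conditions,
mentioning atoms only, such that every spurious model satisfies one of them.

A \emph{search tree} is a binary tree in which each inner node asks for the value
of an atom or a rule body. The answers on the path to a node form the condition
of that node. The condition of each leaf must be closed or must assign all atoms
and describe a stable model. The \emph{search number} $\sigma(P)$ is the least
number of leaves in a search tree.

Collecting the sets $U$ that close the conditions, we see that
$\lambda(P)\le\kappa(P)$ and $\lambda(P)\le\sigma(P)$.

Call an inference \emph{elementary} if the current assignment, extended by the
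opposite of the inferred value, is closed. Call a conflict elementary if the
current assignment is closed. We consider three classes of solvers.
\begin{enumerate}
\item A \emph{backtracking solver} extends an assignment to atoms and bodies by
decisions and elementary inferences, and backtracks at elementary conflicts.
\item An \emph{atom-learning solver} records closed conditions on atoms as the
reasons for its inferences and conflicts. It may draw any sound conclusion from
the completion and the negations of these reasons.
\item A \emph{loop-formula solver} selects loop formulas. It may draw any sound
conclusion from them and the completion, and may use auxiliary variables to do
so.
\end{enumerate}

\begin{proposition}\label{solvers}
Let $P$ have no stable models. To establish this, a backtracking solver makes at
least $\sigma(P)-1$ assignments, an atom-learning solver records at least
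$\kappa(P)$ reasons, and a loop-formula solver selects at least $\lambda(P)$ loop
formulas.
\end{proposition}
Proof: Turn each decision of a backtracking solver into an inner node. Turn each
inference into an inner node one of whose children is a closed leaf. The result
is a search tree, and it has one more leaf than it has inner nodes. In the other
two cases, the solver can stop only when the formulas it has collected exclude
every model of the completion, and all those models are spurious. \hfill$\Box$

\medskip
The system \emph{smodels} is a backtracking solver. Its unit propagation derives
consequences of the completion. Its other propagation step falsifies the set $U$
of all atoms that can no longer be derived under the current assignment. No rule
external for $U$ has a true body in a model extending that assignment, so these
inferences are elementary. A failed literal found by lookahead is a decision
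followed by inferences and a conflict. The tableau calculi of Gebser and Schaub
\cite{gs13} for normal programs, which also branch on bodies, belong to the same
class. The clause-learning versions of \emph{smodels} \cite{ws04,lie11} are
atom-learning solvers. The search procedures of \emph{assat}, \emph{cmodels} and
\emph{clasp} are loop-formula solvers.

\section{An upper bound on the loop number}
\label{upper}

Consider the following procedure. Without the set $R$, it is essentially the
procedure of Lin and Zhao.

\begin{tabbing}
\qquad\=\quad\=\kill
$\refine(P)$\\
(1)\>$\Gamma:=$ the completion of $P$;\\
(2)\>{\bf while} $\Gamma$ has a model {\bf do}\\
(3)\>\>let $M$ be any model of $\Gamma$; {\bf if} $M$ is stable {\bf then} output $M$ and stop;\\
(4)\>\>choose $R\subseteq\At(P)$ uniformly at random;\\
(5)\>\>add $\LF(M\setminus\lm(P^M))$ and $\LF(R)$ to $\Gamma$;\\
(6)\>report that $P$ has no stable models.
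\end{tabbing}

\begin{theorem}\label{ub}
Every program $P$ with $n$ atoms has $\lambda(P)\le 3\gamma^n+1$. Moreover, the
expected number of executions of line (5) in $\refine(P)$ is at most
$3\gamma^n+1$, however the models in line (3) are chosen.
\end{theorem}
Proof: Let $q=\lceil\gamma^n\rceil$ and let $R_1,\dots,R_q$ be independent
uniformly random subsets of $\At(P)$. Say that a spurious model \emph{survives}
if it satisfies $\LF(R_1),\dots,\LF(R_q)$. We show that the expected number of
survivors is at most $2\gamma^n$.

Let $M$ be a spurious model with $j$ atoms. With probability $2^{-j}$ we have
$R_i\cap M=M\setminus\lm(P^M)$, and then $M$ violates $\LF(R_i)$ by Propositions
\ref{lz} and \ref{trace}. Since $e^{-x}\le x^{-2}$ for $x>0$, the probability
that $M$ survives is at most
\[
(1-2^{-j})^q\le \exp(-q2^{-j})\le 4^j/q^2 .
\]
Put $z=\xi/(1-\xi)$. Then $1<z<4$ and
$(1+z)^nz^{-\xi n}=2^{H(\xi)n}=\gamma^n$. For $j\le\xi n$ we have
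$4^j\le z^j(4/z)^{\xi n}$. So the expected number of survivors with at most
$\xi n$ atoms is at most
\[
\frac1{q^2}\sum_{j\le\xi n}\binom nj4^j
\;\le\;\frac{(1+z)^n(4/z)^{\xi n}}{q^2}
\;=\;\frac{\gamma^{3n}}{q^2}\;\le\;\gamma^n .
\]
The number of sets with more than $\xi n$ atoms is at most
$\sum_j\binom njz^{j-\xi n}=\gamma^n$. This gives the bound $2\gamma^n$.

Now choose $R_1,\dots,R_q$ with at most $2\gamma^n$ survivors, and add the set
$M\setminus\lm(P^M)$ for each survivor $M$. The resulting family excludes every
spurious model, which proves the first assertion. For the second, let
$R_1,\dots,R_q$ be the first $q$ random sets of $\refine$. Every later execution
of line (5) eliminates a survivor that had not been eliminated before.
\hfill$\Box$

\medskip
The use of random sets here is the usual construction of universal families
\cite{ks73}. The same constant, from the same balance between $2^j$ and
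$\binom nj$, appears in a bound on minimal separators of graphs \cite{fktv08}.

Lin and Zhao admit only sets that are strongly connected in the positive
dependency graph, which has an edge from the head of each rule to each atom of
its positive body. This restriction costs at most a factor $n$. Indeed, let a
model $M$ violate $\LF(U)$. In the subgraph induced by $U$, take a strong
component $C$ that meets $M$ and from which no other component meeting $M$ is
reachable. A rule external for $C$ with a body true in $M$ would be external for
$U$, so $M$ violates $\LF(C)$. Thus $U$ can be replaced by its strong components.

The bound also holds for disjunctive programs. There, $\LF(U)$ holds in a model
$M$ if $U\cap M=\emptyset$, or if some rule has a true body, a positive body
disjoint from $U$, and all its true head atoms in $U$. A model is an answer set
if and only if it satisfies all these formulas \cite{lrs97,lee05}. The condition
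again depends only on $U\cap M$. So the proof applies, with
$M\setminus\lm(P^M)$ replaced by any subset of $M$ whose loop formula $M$
violates.

\section{A family of hard programs}
\label{hard}

We now construct programs with many spurious models, few of which violate any one
loop formula. Each model makes a part of its atoms depend on one large cycle, and
this part varies irregularly from model to model. The device of making atoms true
by way of a single atom is borrowed from the saturation technique of Eiter and
Gottlob \cite{eg95}.

Fix integers $1\le s<b$ and $r\ge1$, and a set $B$ of size $b$. A \emph{pattern}
is a subset of $B$ of size $s$. A \emph{labeling} $L$ assigns to each pattern
$\pi$ a nonempty subset $L(\pi)\subseteq\pi$. A pattern $\pi$ \emph{fits} a set
$U$ if $U\cap\pi=L(\pi)$.

The program $P(b,s,r,L)$ has $n=rb+1$ atoms: an atom $g$, and $r$ disjoint copies
$B_1,\dots,B_r$ of $B$, called \emph{blocks}. Each block carries a copy of $L$.
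The program consists of the constraint $\lar\n(g)$ and, for every block $B_i$ and
every pattern $\pi\subseteq B_i$, the rules
\begin{align}
x&\lar \n(B_i\setminus\pi) && \text{for } x\in\pi\setminus L(\pi),\label{ra}\\
x&\lar g,\ \n(B_i\setminus\pi) && \text{for } x\in L(\pi),\label{rb}\\
g&\lar x,\ \n(B_i\setminus\pi) && \text{for } x\in L(\pi).\label{rc}
\end{align}
We call these the \emph{rules of $\pi$}. The program is a $(b-s+2)$-program, and
its size is $O(r2^bb^2)$. A \emph{candidate} is a set
$\{g\}\cup\pi_1\cup\dots\cup\pi_r$, where $\pi_i\subseteq B_i$ is a pattern.
There are $\binom bs^r$ candidates.

\begin{lemma}\label{basic}
The supported models of $P(b,s,r,L)$ are exactly the candidates. A candidate
$\{g\}\cup\pi_1\cup\dots\cup\pi_r$ violates $\LF(U)$ if and only if $g\in U$ and
every $\pi_i$ fits $U$. In particular, the program has no stable models.
\end{lemma}
Proof: In a candidate $M$, the rules with true bodies are exactly the rules of
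$\pi_1,\dots,\pi_r$. Their heads are exactly the atoms of $M$, so $M$ is a
supported model.

Conversely, let $M$ be a supported model. The constraint gives $g\in M$. If
$|M\cap B_i|<s$, some pattern $\pi$ properly contains $M\cap B_i$. Then rules
(\ref{ra}) and (\ref{rb}) of $\pi$ give $\pi\subseteq M$, a contradiction. If
$|M\cap B_i|>s$, no rule with head in $B_i$ has a true body, so $M$ is not
supported. Hence $M$ is a candidate.

For the second assertion we may assume $U\subseteq M$, by Proposition
\ref{trace}. Suppose that $M$ violates $\LF(U)$, so that $U\neq\emptyset$. Rules
(\ref{ra}) show that $U\cap\pi_i\subseteq L(\pi_i)$ for every $i$. If $g\notin U$,
then some atom of $U$ has an external rule (\ref{rb}) with a true body. Hence
$g\in U$. Rules (\ref{rc}) then show that $L(\pi_i)\subseteq U$ for every $i$.
Conversely, for $U=\{g\}\cup L(\pi_1)\cup\dots\cup L(\pi_r)$ no external rule has
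a true body. This set also shows that $M$ is not stable. \hfill$\Box$

\medskip
A \emph{face} is the set of all patterns consistent with some partial assignment
to $B$. The set of all patterns is a face, and so is every single pattern. Call a
labeling \emph{good} if, for every $U\subseteq B$ and every face $Q$, the number
of patterns in $Q$ that fit $U$ is at most
\[
\frac{2|Q|}{2^s-1}+3b .
\]

\begin{lemma}
A good labeling exists for all $1\le s<b$.
\end{lemma}
Proof: Choose the sets $L(\pi)$ independently, each uniformly among the nonempty
subsets of $\pi$. Fix $U$ and $Q$. Let $X$ be the number of patterns in $Q$ that
fit $U$, and let $\mu=|Q|/(2^s-1)$. The patterns fit independently, each with
probability at most $1/(2^s-1)$. So $\mathbb E\,2^X\le e^{\mu}\le2^{2\mu}$, and
Markov's inequality gives $\Pr[X>2\mu+3b]\le 8^{-b}$. There are at most
$2^b3^b<8^b$ pairs $(U,Q)$. \hfill$\Box$

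\medskip
The loop number is largest when the patterns are so dense that there are only
about $2^s$ of them.

\begin{lemma}\label{looplb}
Let $b\ge40$, let $s=\lceil\xi b\rceil$, and let $L$ be good. Then
\[
\lambda(P(b,s,r,L))\ge\left(\frac{\gamma^b}{12(b+1)^2}\right)^{r}.
\]
\end{lemma}
Proof: We use the standard estimates
$2^{bH(s/b)}/(b+1)\le\binom bs\le2^{bH(s/b)}$. We have
$\xi\le s/b\le\xi+1/b<0.8$. On $[1/2,0.8]$ the function $H$ is decreasing and
$|H'|\le2$. Hence $\xi b-2\le bH(s/b)\le\xi b$, and
\[
\frac{\gamma^b}{4(b+1)}\le\binom bs\le 2^s .
\]
Apply the definition of a good labeling to the face of all patterns. It shows
that at most $3b+3$ patterns of a block fit any given set. By Lemma \ref{basic},
each loop formula is violated by at most $(3b+3)^r$ candidates. All
$\binom bs^r$ candidates are spurious, and the bound follows. \hfill$\Box$

\medskip
The other two measures are large for every density of the patterns.

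\begin{lemma}\label{searchlb}
Let $3\le s<b$, let $L$ be good, and let $P=P(b,s,r,L)$. Then both $\kappa(P)$
and $\sigma(P)$ are at least $\bigl(\binom bs/(6b)\bigr)^r$.
\end{lemma}
Proof: Since $s\ge3$, for every face $Q$ and every set $U$,
\begin{equation}\label{half}
\text{at most } |Q|/2+3b \text{ patterns in } Q \text{ fit } U.
\end{equation}

\noindent{\bf The cover number.} Consider a closed condition on atoms that is
satisfied by some candidate. The candidates satisfying it form a product
$Q_1\times\dots\times Q_r$ of nonempty faces. They all violate one formula
$\LF(U)$. By Lemma \ref{basic}, every pattern in every $Q_i$ fits $U$. So
$|Q_i|\le6b$ by (\ref{half}). Thus a closed condition on atoms covers at most
$(6b)^r$ of the $\binom bs^r$ candidates.

\medskip
\noindent{\bf The search number.} We use a weight argument in the spirit of the
Prover--Delayer game \cite{pi00}. Fix a search tree. A node whose condition is
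satisfied by no candidate has weight $0$. To every other node we attach, for each
$i$, a face $Q_i$ and a nonempty set $S_i\subseteq Q_i$. We do this so that the
candidates satisfying the condition of the node are those in
$S_1\times\dots\times S_r$. The weight of the node is
\[
\prod_{i=1}^r\varphi(Q_i,S_i),\qquad\text{where}\quad
\varphi(Q,S)=\max\left\{1,\ \frac{|S|-|Q|/2}{3b}\right\}.
\]
At the root, $Q_i=S_i$ is the set of all patterns of $B_i$. So the root has
weight at least $\bigl(\binom bs/(6b)\bigr)^r$. We now define the sets at the
children of a node of positive weight, and check that its weight is at most the
sum of their weights.

\noindent{\bf Case 1.} All candidates at the node give the same answer. This
includes the questions about $g$ and about the body of the constraint. The child
that corresponds to this answer inherits all the sets, and hence the weight.

\noindent{\bf Case 2.} The node asks about an atom of $B_i$, and both answers
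occur. The atom splits $Q_i$ into two faces and $S_i$ into two nonempty sets. We
attach these to the children and leave the other blocks unchanged. The quantity
$|S|-|Q|/2$ is additive under the split, and $\varphi\ge1$ at both children. So
$\varphi$ at the parent is at most the sum of its values at the children.

\noindent{\bf Case 3.} The node asks about the body of a rule of a pattern
$\pi\subseteq B_i$, and both answers occur. This body is true in a candidate
exactly when $\pi_i=\pi$. The child for ``true'' gets the pair
$(\{\pi\},\{\pi\})$, for which $\varphi=1$. The child for ``false'' gets
$(Q_i,S_i\setminus\{\pi\})$, which lowers $\varphi$ by at most $1/(3b)$. The other
blocks are unchanged, and the inequality holds again.

Finally, consider a leaf of positive weight. It is closed, because $P$ has no
stable models. So for some $U$, every pattern in every $S_i$ fits $U$. By
(\ref{half}), each factor $\varphi(Q_i,S_i)$ equals $1$. Thus every leaf has
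weight at most $1$, and the number of leaves is at least the weight of the root.
\hfill$\Box$

\section{$t$-programs}
\label{tprog}

We obtain our bounds for $t$-programs by choosing $b$ proportional to $t$.

\begin{theorem}\label{tloop}
Let $t\ge12$, $b=4t-8$ and $r\ge1$. There is a $t$-program $P$ with $n=rb+1$ atoms
and no stable models such that
\[
\lambda(P)\ge\left(\frac{\gamma^b}{12(b+1)^2}\right)^{r}
=\left(\gamma-O\Bigl(\frac{\log t}{t}\Bigr)\right)^{n-1}.
\]
\end{theorem}

\begin{theorem}\label{tsearch}
Let $t\ge5$, $b=2t-4$ and $r\ge1$. There is a $t$-program $P$ with $n=rb+1$ atoms
and no stable models such that
\[
\min\{\kappa(P),\sigma(P)\}\ge\left(\frac{2^b}{6b(b+1)}\right)^{r}
=\left(2-O\Bigl(\frac{\log t}{t}\Bigr)\right)^{n-1}.
\]
\end{theorem}
Proof of both theorems: For Theorem \ref{tloop}, take $s=\lceil\xi b\rceil\ge3b/4$.
Then $b-s+2\le t$, and Lemma \ref{looplb} applies. For Theorem \ref{tsearch}, take
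$s=b/2$. Then $b-s+2=t$ and $\binom bs\ge2^b/(b+1)$, and Lemma \ref{searchlb}
applies. \hfill$\Box$

\medskip
For fixed $t$ these programs have size $O(n)$, and each rule has at most one
positive body atom. Other values of $n$ are reached by adding fewer than $b$ new
atoms as facts, which does not affect the proofs. By Proposition \ref{solvers},
the two theorems are lower bounds on the running time of the solvers of Section
\ref{view}. Theorems \ref{ub} and \ref{tloop} together show that the worst-case
base of the loop number of $t$-programs tends to $\gamma$.

The random set in $\refine$ cannot be omitted. Take $s=b/2$ and $L(\pi)=\pi$. By
Lemma \ref{basic}, the only subset of a candidate $M$ whose loop formula $M$
violates is $M$ itself, and no other candidate violates $\LF(M)$. So a procedure
that only adds loops contained in the current model needs
$\binom bs^r=(2-O(\frac{\log t}{t}))^{n-1}$ rounds on this $t$-program.

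Next we show that Theorem \ref{tsearch} is tight up to the factor $\log t$. This
is a routine application of the switching lemma, along the lines of \cite{imp12}.
Savings of order $1/t$ in listing the models also follow from monotone local
search \cite{fgls19}. What we need here is that they are achieved by a
backtracking solver.

The \emph{canonical decision tree} of a CNF formula repeatedly asks about all
unassigned variables of the first clause that has no true literal. It stops when
some clause is false or every clause has a true literal. We use H{\aa}stad's
switching lemma \cite{has86} in the following form \cite{tha22}. There is an
absolute constant $C\ge1$ with this property. Let $F$ be a CNF formula of width at
most $t$, and let $p=1/(4Ct)$. Independently for each variable, leave it free with
probability $p$, and otherwise give it a uniformly random value. Then the
canonical decision tree of the restricted formula has depth at least $d$ with
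probability at most $4^{-d}$.

\begin{theorem}
Every $t$-program with $n$ atoms has a search tree that asks about atoms only and
has at most $8(n+1)\,2^{(1-1/(4Ct))n}$ leaves. Hence $\kappa(P)$ and $\sigma(P)$
obey this bound.
\end{theorem}
Proof: Let $F$ consist of the rules of $P$, read as clauses, with tautologies
omitted. Let $R$ be the random set of free atoms and $D$ the depth of the
canonical tree. Then $\mathbb E\,2^D\le\sum_{d\ge0}2^d4^{-d}=2$. The event
$|R|\ge\lfloor pn\rfloor$ has probability at least $1/2$. So there is a set $R$ of
at least this size for which the average of $2^D$, over the assignments to the
other atoms, is at most $4$. Ask about all atoms outside $R$, and then follow the
canonical tree. This gives at most $4\cdot2^{n-|R|}\le8\cdot2^{(1-p)n}$ leaves.

A leaf that falsifies a clause is closed. At any other leaf, every clause of $F$
has a true literal. Let $x$ be an atom that is unassigned there. Each rule
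external for $\{x\}$ has a contradictory body or a false body literal. So setting
$x$ to true gives a condition closed by $\LF(\{x\})$. Ask about the unassigned
atoms one at a time, and continue on the answer ``false''. This ends in a total
assignment that is a model of $P$. By Proposition \ref{lz} it is stable or closed.
Each leaf has been replaced by at most $n+1$ leaves. \hfill$\Box$

\medskip
Exponentially many loop formulas are needed already for $t=3$. Take $b=3$, $s=2$,
$B=\mathbb Z_3$ and $L(\{i,i+1\})=\{i\}$. Any two patterns share an element that
is labeled in one of them and not in the other. So at most one pattern of a block
fits a given set, and Lemma \ref{basic} yields the following result.

\begin{corollary}
For every $r\ge1$ there is a $3$-program with $n=3r+1$ atoms and no stable models
for which $\lambda$, $\kappa$ and $\sigma$ are all at least $3^{(n-1)/3}$.
\end{corollary}

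In contrast, a 2-program has $\lambda(P)\le n$. Its positive dependencies come
from rules $x\lar y$. So for a spurious model $M$, both $M$ and $\lm(P^M)$ are
unions of strong components of the positive dependency graph. The argument after
Theorem \ref{ub}, applied to $U=M\setminus\lm(P^M)$, shows that $M$ violates the
loop formula of one of these components.

\section{The general case}

When rules may be long, all three measures are determined up to polynomial
factors.

\begin{theorem}
Let $n\ge41$. Over all programs with $n$ atoms, the maximum of $\lambda$ lies
between $\gamma^{n-1}/(12n^2)$ and $3\gamma^n+1$. The maxima of $\kappa$ and
$\sigma$ lie between $2^{n-1}/(6n^2)$ and $2^n$. Programs of size
$O(n^2\log n)$ attain the lower bounds up to a factor
$2^{O(n\log\log n/\log n)}$. All lower bounds hold for programs with no stable
models.
\end{theorem}
Proof: The upper bound on $\lambda$ is Theorem \ref{ub}. The upper bounds on
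$\kappa$ and $\sigma$ come from the tree that asks about all atoms. For the lower
bounds take $r=1$ and $b=n-1$. Use Lemma \ref{looplb} for $\lambda$, and Lemma
\ref{searchlb} with $s=\lceil b/2\rceil$ for $\kappa$ and $\sigma$. For programs of
size $O(n^2\log n)$ and large $n$, apply the same lemmas with
$b=\lfloor\log_2n\rfloor$ and $r=\lfloor(n-1)/b\rfloor$, and add the remaining
atoms as facts. \hfill$\Box$

\medskip
Lonc and Truszczy\'nski \cite{lt02} list all stable models of a program of size $m$
in time $O(m2^n/\sqrt n)$. Thus, in the worst case, a backtracking or
atom-learning solver needs as many steps to decide existence as their algorithm
needs to list everything, up to a factor polynomial in $m$ and $n$.

\section{Discussion and conclusions}

We found the worst-case base of the exponent for three ways of reasoning with
unfounded sets. It is $2$ for backtracking and for learning clauses over atoms. It
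is $\gamma=1.7087\ldots$ for the number of loop formulas. Both values are
approached by $t$-programs of linear size as $t$ grows. Since the lower bounds
treat the completion as free, no progress on satisfiability can remove them.

These are bounds on methods, and the programs of Section \ref{hard} are not hard
in themselves. Lemma \ref{basic} refutes them in a few lines. The point is that no
small set of loop formulas expresses that argument. Methods that reason about the
order of derivations, such as translations with level numberings \cite{jan06},
are not subject to our bounds. Neither is preprocessing that rewrites the program
in ways the completion does not justify. For the question of Lonc and
Truszczy\'nski about pruning, this means that a technique that beats our bounds
must use something beyond the completion and the loop formulas.

Several problems remain open. We have not determined the exact base of $\lambda$,
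$\kappa$ or $\sigma$ for any fixed $t\ge3$, and a factor $\log t$ separates our
bounds on the savings for $\kappa$ and $\sigma$. We also do not settle the maximum
number of stable models of a 3-program, whose base is shown in \cite{lt02,lt06} to
lie between $10^{1/5}$ and about $1.6701$. Finally, Theorem \ref{ub} counts loop
formulas and not the effort needed to combine them. For a solver such as
\emph{clasp}, which learns clauses over atoms and bodies by resolution, we know
only that the worst-case base lies between $\gamma$ and $2$.

\end{document}
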